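\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{de}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\title[The discrete logarithmic Minkowski problem]{A short existence proof for the discrete logarithmic Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 52A40, 52B11.\\
\emph{Key Words}: Polytope, cone-volume measure, logarithmic Minkowski problem, essential subspace.}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of B\"or\"oczky, Heged\H{u}s and Zhu on the existence of polytopes with prescribed cone volumes. The polytope is obtained by maximizing an explicit function on the cone of positive linear dependences of the normals. One directional derivative identifies its cone volumes, and the equality case needs no induction on the dimension.
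\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, with unit sphere $S^{n-1}$ and volume $V$. Let $K$ be a \emph{convex body}, that is, a compact convex set with interior points. Its \emph{surface area measure} $S_K$ assigns to a Borel set $\omega\subset S^{n-1}$ the $(n-1)$-dimensional measure of the set of boundary points having an outer unit normal in $\omega$. The classical Minkowski problem is to describe the measures that arise in this way (see Schneider \cite{SCH}). If the origin is interior to $K$, and $h_K(u)=\max_{x\in K}x\cdot u$, then the \emph{cone-volume measure} of $K$ is given by $dV_K=\frac1n h_K\,dS_K$. For a polytope, it places at each facet normal the volume of the convex hull of that facet and the origin.

\medskip
\textbf{Logarithmic Minkowski problem:} Which finite Borel measures on $S^{n-1}$ are of the form $V_K$?
\medskip

This is the case $p=0$ of the $L_p$ Minkowski problem, whose study began with Lutwak \cite{LUT}. For a finite Borel measure $\mu$ on $S^{n-1}$ and a linear subspace $\xi$ with $0<\dim\xi<n$, consider the inequality
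\begin{equation}\label{scc}
\mu(\xi\cap S^{n-1})\le\frac{\dim\xi}{n}\,\mu(S^{n-1}).
\end{equation}
The \emph{subspace concentration condition} asks that \eqref{scc} hold for all such $\xi$, and that each $\xi$ giving equality have a complementary subspace that also gives equality. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} showed that, among non-zero even measures, this condition characterizes the cone-volume measures of origin-symmetric bodies. Chen, Li and Zhu \cite{CLZ} showed that it remains sufficient for existence without evenness.

Less is needed when $\mu$ is \emph{discrete}, meaning finitely supported. After the planar work of Stancu \cite{ST}, Zhu \cite{Z} proved that the masses may be arbitrary if the support is in general position and lies in no closed hemisphere. B\"or\"oczky, Heged\H{u}s and Zhu \cite{BHZ} united this with the discrete existence result of \cite{BLYZ} through the following notion.

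\begin{de}\label{def}
A subspace $\xi$ with $0<\dim\xi<n$ is essential for $\mu$ if no closed hemisphere of $\xi\cap S^{n-1}$ contains $\xi\cap{\rm supp}\,\mu$. The essential subspace concentration condition asks that \eqref{scc} hold for all essential $\xi$, and that each essential $\xi$ giving equality have a complementary subspace $\xi'$ with $\mu(\xi'\cap S^{n-1})=\frac{\dim\xi'}{n}\mu(S^{n-1})$.
\end{de}

Our purpose is to give a simpler proof of their theorem, equality case included.

\begin{theorem}[B\"or\"oczky, Heged\H{u}s, Zhu]\label{main}
Let $\mu$ be a discrete measure on $S^{n-1}$ whose support lies in no closed hemisphere. If the essential subspace concentration condition holds for $\mu$, then $\mu=V_P$ for some polytope $P\subset\R^n$ with the origin in its interior.
\end{theorem}

For $\mu=\sum_i\gamma_i\delta_{u_i}$, the proof in \cite{BHZ} follows \cite{Z} in minimizing
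\begin{equation}\label{minmax}
\max_{x\in{\rm Int}\,Q}\ \sum_i\gamma_i\log\big(h_Q(u_i)-x\cdot u_i\big)
\end{equation}
over polytopes $Q$ of fixed volume with facet normals among the $u_i$. The point of maximum in \eqref{minmax} is shown to depend continuously on $Q$, and is differentiated by means of the implicit function theorem. Compactness comes from a flag of essential subspaces attached to a degenerating sequence, and a truncation shows that no facet is lost. The equality case is settled by induction on $n$ and a gluing lemma from \cite{BLYZ}. The only other proof known to us is the recent one of Li and Huang \cite{LH}, who extend the theorem to fractional affine area measures. They dispense with the truncation and the gluing. They keep the min-max problem, the implicit function theorem and the flag, and they decompose $\mu$ iteratively into parts for which the inequalities are strict.

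The maximum in \eqref{minmax} is attained at the origin exactly when $\sum_i a_iu_i=0$, where $a_i=\gamma_i/h_Q(u_i)$. We take the $a_i$ as the unknowns. The inner maximum then gives way to a \emph{linear} constraint, and the facet areas of every polytope satisfy the same constraint. So one may differentiate along the line joining $a$ to the vector of facet areas divided by the volume, and this derivative is a sum of squares that vanishes only at a solution (Lemma~\ref{critical}). The constraint also confines the polytope to explicit slabs, which lets us prove that a maximizer exists by examining one ratio $a_{k+1}/a_k$ at a time. We use no implicit function theorem, no sequences of polytopes and no reduction to lower dimensions.

Several ingredients come from earlier work. Our function is that of \cite{Z,BHZ}, up to normalization and the change of variables. The summation by parts in Lemma~\ref{upper} goes back to \cite{BLYZ} and \cite[Lemma~4.5]{BHZ}. The first case of Lemma~\ref{ratio} is a quantitative form of a step in \cite[Lemma~4.4]{BHZ}, and the invariance in its second case is used in \cite[Proposition~3.3]{LH}. In linear programming, the $a_i$ are familiar as the dual variables of a weighted analytic center. Negative powers of the support numbers also serve as coordinates in Shan's work \cite{SH} on the case $p<0$.

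\section{Preliminaries}

From now on, $u_1,\ldots,u_N$ are distinct unit vectors that lie in no closed hemisphere. Equivalently, every vector of $\R^n$ is a non-negative combination of them. For $h\in(0,\infty)^N$, the set
$$
P(h)=\{x\in\R^n:\ x\cdot u_i\le h_i\ \text{ for } i=1,\ldots,N\}
$$
is a polytope with the origin in its interior. Let $S_i(h)$ be the $(n-1)$-dimensional measure of $\{x\in P(h): x\cdot u_i=h_i\}$, which is zero unless this set is a facet. Then
\begin{equation}\label{cone}
V_{P(h)}=\frac1n\sum_{i=1}^N h_iS_i(h)\,\delta_{u_i}.
\end{equation}
The next lemma is classical (see \cite{SCH} and \cite[Lemma~3.2]{HLYZ}). We include a proof to make clear that it holds also where some $S_i(h)$ vanish.

\begin{lemma}\label{volume}
The function $h\mapsto V(P(h))$ is $C^1$ on $(0,\infty)^N$, and
$$
\frac{\partial V(P(h))}{\partial h_i}=S_i(h),\qquad\sum_{i=1}^N S_i(h)u_i=0.
$$
\end{lemma}

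\begin{proof}
The number $S_i(h)$ is the measure of the set of $y\in u_i^\perp$ with $(y+h_iu_i)\cdot u_j\le h_j$ for all $j\ne i$. This set is bounded, locally uniformly in $h$, and each of its inequalities is an equality only on a null subset of $u_i^\perp$ (empty if $u_j=-u_i$). Hence $S_i$ is continuous, by dominated convergence. By Fubini's theorem, raising $h_i$ from $s$ to $t$ adds $\int_s^tS_i\,dh_i$ to the volume. This gives the first formula and the $C^1$ property. For the second, differentiate at $x=0$ the constant volume of $P(h)+x=P(h_1+x\cdot u_1,\ldots,h_N+x\cdot u_N)$.
\end{proof}

\section{An extremal problem on the cone of positive dependences}\label{secext}

In this section and the next, let
$$
\mu=\sum_{i=1}^N\gamma_i\delta_{u_i},\qquad\gamma_i>0,\qquad\gamma_1+\cdots+\gamma_N=n.
$$
With this normalization, \eqref{scc} reads $\mu(\xi\cap S^{n-1})\le\dim\xi$. Consider the cone
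$$
A=\Big\{a\in(0,\infty)^N:\ \sum_{i=1}^Na_iu_i=0\Big\}.
$$
It is non-empty: if $-\sum_iu_i=\sum_ic_iu_i$ with $c_i\ge0$, then $(1+c_1,\ldots,1+c_N)\in A$. For $a\in(0,\infty)^N$, put
$$
P_a=\{x\in\R^n:\ x\cdot a_iu_i\le\gamma_i\ \text{ for } i=1,\ldots,N\},
\qquad
\Psi(a)=V(P_a)\prod_{i=1}^Na_i^{\gamma_i}.
$$
The function $\Psi$ is positive and $C^1$, and $\Psi(ta)=\Psi(a)$ for $t>0$. Our extremal problem is to maximize $\Psi$ on $A$.

\begin{lemma}\label{critical}
If $a$ maximizes $\Psi$ on $A$, then $V_{P_a}=\frac1nV(P_a)\,\mu$.
\end{lemma}

\begin{proof}
Let $h_i=\gamma_i/a_i$, so that $P_a=P(h)$, and let $b_i=S_i(h)/V(P_a)$. By Lemma~\ref{volume},
$$
\frac{\partial\log\Psi}{\partial a_i}(a)=\frac{\gamma_i}{a_i}-b_i\,\frac{\gamma_i}{a_i^2}=\frac{\gamma_i}{a_i^2}(a_i-b_i),
\qquad\sum_{i=1}^Nb_iu_i=0.
$$
The second identity shows that $a+t(a-b)\in A$ for small $|t|$. Therefore
$$
0=\frac{d}{dt}\Big|_{t=0}\log\Psi\big(a+t(a-b)\big)=\sum_{i=1}^N\frac{\gamma_i}{a_i^2}(a_i-b_i)^2.
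$$
Thus $a=b$, that is, $h_iS_i(h)=\gamma_iV(P_a)$ for all $i$. Now apply \eqref{cone}.
\end{proof}

\section{Existence of a maximizer}

We treat each ordering of the coordinates separately. Fix any numbering of the pairs $(u_i,\gamma_i)$, and let
$$
A_0=\{a\in A:\ 1=a_1\ge a_2\ge\cdots\ge a_N\}.
$$
A point of $A_0$ is determined by the ratios $r_k(a)=a_{k+1}/a_k\in(0,1]$, $1\le k\le N-1$, and our task is to keep these away from zero. For $0\le k\le N$, let $\xi_k$ be the linear span of $u_1,\ldots,u_k$, and set
$$
d_k=\dim\xi_k,\qquad e_k=d_k-(\gamma_1+\cdots+\gamma_k).
$$
Note that $e_0=e_N=0$. The first lemma will control the ratios with $e_k>0$, and the second those with $e_k\le0$.

\begin{lemma}\label{upper}
There is a constant $C$ such that $\Psi(a)\le C\prod_{k=1}^{N-1}r_k(a)^{e_k}$ for all $a\in A_0$.
\end{lemma}

\begin{proof}
For $x\in P_a$, the numbers $\gamma_k-x\cdot a_ku_k$ are non-negative and add up to $n$, so each lies in $[0,n]$. Hence, for every $k$, the polytope $P_a$ lies in a slab of width $n/a_k$ with normal $u_k$. The $u_k$ with $d_k-d_{k-1}=1$ form a basis of $\R^n$. If $D$ is the absolute value of its determinant, then the corresponding $n$ slabs intersect in a parallelotope of volume $C\prod_{k=1}^Na_k^{d_{k-1}-d_k}$, where $C=n^n/D$. Since $\gamma_k+d_{k-1}-d_k=e_{k-1}-e_k$, we get
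\[
\Psi(a)\le C\prod_{k=1}^Na_k^{e_{k-1}-e_k}=C\prod_{k=1}^{N-1}\Big(\frac{a_{k+1}}{a_k}\Big)^{e_k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{ratio}
Suppose that $\mu$ satisfies the essential subspace concentration condition, that $1\le k\le N-1$, and that $e_k\le0$.
\begin{enumerate}
\item[(i)] If $\xi_k$ is not essential, then $r_k$ has a positive lower bound on $A_0$.
\item[(ii)] If $\xi_k$ is essential, then for every $a\in A_0$ there is $a'\in A_0$ with $\Psi(a')=\Psi(a)$, $r_k(a')=1$, and $r_j(a')=r_j(a)$ for $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1\le d_k\le\gamma_1+\cdots+\gamma_k<n$, so Definition~\ref{def} applies to $\xi_k$.

(i) There is a unit vector $v\in\xi_k$ with $v\cdot u_i\ge0$ for all $i\le k$. As these $u_i$ span $\xi_k$, the number $\sigma=\sum_{i\le k}v\cdot u_i$ is positive. For $a\in A_0$,
$$
\sigma a_k\le\sum_{i\le k}a_i\,v\cdot u_i=-\sum_{i>k}a_i\,v\cdot u_i\le Na_{k+1},
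$$
so $r_k(a)\ge\sigma/N$.

(ii) Here
$$
d_k\le\gamma_1+\cdots+\gamma_k\le\mu(\xi_k\cap S^{n-1})\le d_k,
$$
so equality holds throughout. Hence $\xi_k$ has a complementary subspace $\xi'$ with
$$
\mu(\xi'\cap S^{n-1})=n-d_k=\gamma_{k+1}+\cdots+\gamma_N.
$$
Since $\xi'$ contains none of $u_1,\ldots,u_k$, it contains all of $u_{k+1},\ldots,u_N$. Put $t=a_k/a_{k+1}$ and
$$
a'=(a_1,\ldots,a_k,ta_{k+1},\ldots,ta_N),
$$
which has the required ratios. Let $T$ be the linear map that is the identity on $\xi_k$ and multiplication by $t$ on $\xi'$. Then $a_i'u_i=T(a_iu_i)$ for all $i$, whence $a'\in A_0$ and $P_{a'}=(T^{\top})^{-1}P_a$. Passing from $a$ to $a'$ thus divides the volume by $\det T=t^{n-d_k}$, and multiplies $\prod_ia_i^{\gamma_i}$ by $t^{\gamma_{k+1}+\cdots+\gamma_N}=t^{n-d_k}$. So $\Psi(a')=\Psi(a)$.
\end{proof}

\begin{lemma}\label{exist}
If $\mu$ satisfies the essential subspace concentration condition, then $\Psi$ attains a maximum on $A$.
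\end{lemma}

\begin{proof}
Every point of $A$ has a positive multiple that belongs to $A_0$ for one of the finitely many numberings. It is therefore enough to show that $\Psi$ attains a maximum on $A_0$ whenever $A_0\ne\emptyset$.

Apply Lemma~\ref{ratio} to each $k$ with $e_k\le0$ in turn. As (ii) alters only the $k$th ratio, there is $c\in(0,1]$ such that every value of $\Psi$ on $A_0$ is already taken on
$$
A_1=\{a\in A_0:\ r_k(a)\ge c\ \text{ for all } 1\le k\le N-1 \text{ with } e_k\le0\}.
$$
On $A_1$, the factor $r_k(a)^{e_k}$ in Lemma~\ref{upper} is at most $c^{e_k}$ if $e_k\le0$, and at most $1$ if $e_k>0$. Hence there is a constant $C'$ such that
$$
\Psi(a)\le C'\,r_k(a)^{e_k}\qquad\text{whenever } a\in A_1\text{ and } e_k>0.
$$
Fix $a^0\in A_1$. It follows that, for some $\varepsilon>0$, every $a\in A_1$ with $\Psi(a)\ge\Psi(a^0)$ has all its ratios at least $\varepsilon$, and so belongs to
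$$
\Big\{a\in\R^N:\ \sum_{i=1}^Na_iu_i=0,\quad 1=a_1\ge\cdots\ge a_N\ge\varepsilon^{N-1}\Big\}.
$$
This is a compact subset of $A_0$ containing $a^0$, and the maximum of $\Psi$ on it is the maximum on $A_0$.
\end{proof}

\section{Existence of a polytope with the prescribed cone-volume measure}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypotheses are unchanged when $\mu$ is multiplied by a positive number. So is the conclusion, because $V_{\lambda P}=\lambda^nV_P$ for $\lambda>0$. We may thus assume that $\mu(S^{n-1})=n$, as in Section~\ref{secext}. Lemma~\ref{exist} provides a maximizer $a$ of $\Psi$ on $A$, and Lemma~\ref{critical} gives $V_{P_a}=\frac1nV(P_a)\,\mu$. The polytope
$$
P=\big(n/V(P_a)\big)^{1/n}P_a
$$
has the origin in its interior and satisfies $V_P=\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHZ} K. J. B\"or\"oczky, P. Heged\H{u}s, G. Zhu, \emph{On the discrete logarithmic Minkowski problem}, Int. Math. Res. Not. IMRN (2016), no.~6, 1807--1838; arXiv:1409.7907.

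\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013), 831--852.

\bibitem{CLZ} S. Chen, Q.-R. Li, G. Zhu, \emph{The logarithmic Minkowski problem for non-symmetric measures}, Trans. Amer. Math. Soc. 371 (2019), 2623--2641.

\bibitem{HLYZ} D. Hug, E. Lutwak, D. Yang, G. Zhang, \emph{On the $L_p$ Minkowski problem for polytopes}, Discrete Comput. Geom. 33 (2005), 699--715.

\bibitem{LH} A.-J. Li, Q. Huang, \emph{The discrete logarithmic Minkowski problem for fractional affine area measures}, arXiv:2612.03414 (2026).

\bibitem{LUT} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I. Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{SCH} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014.

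\bibitem{SH} J. Shan, \emph{The discrete $L_p$ Minkowski problem for negative $p$}, arXiv:2609.01429 (2026).

\bibitem{ST} A. Stancu, \emph{The discrete planar $L_0$-Minkowski problem}, Adv. Math. 167 (2002), 160--174.

\bibitem{Z} G. Zhu, \emph{The logarithmic Minkowski problem for polytopes}, Adv. Math. 262 (2014), 909--931.

\end{thebibliography}

\end{document}
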